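\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\BB}{\mathrm{B}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\lf}{\mathrm{l}}
\newcommand{\rt}{\mathrm{r}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Beliaev and Landau damping]{Beliaev and Landau damping in a Bose gas:\\ a short proof of the low momentum asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a weakly interacting homogeneous Bose gas. To lowest order in the coupling, the damping rate of a phonon is the sum of a Beliaev and a Landau term. Derezi\'nski and Pettinari determined the asymptotics of both terms at low momenta and temperatures. We give a short proof of their theorems, under weaker assumptions on the potential. It rests on an exact formula for the three-phonon vertex on the energy shell, in which no cancellations remain. We also rederive the two terms from the Liouvillean.
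\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study a homogeneous Bose gas in three dimensions, with a radial pair potential $v$, at inverse temperature $\beta$. The zero mode is replaced by a $c$-number, whose size is fixed by a parameter $\nu>0$. We write $p:=|\pp|$ and regard radial functions as functions of $p$. In the Bogoliubov approximation \cite{Bo} the gas consists of free quasiparticles with energies
\[
\omega_p:=\sqrt{\tfrac14p^4+\nu_pp^2},\qquad \nu_p:=\nu\,\frac{\hat v(p)}{\hat v(0)}.
\]
For small $p$ one has $\omega_p\approx\sqrt\nu\,p$, and one speaks of \emph{phonons}.

The cubic part of the Hamiltonian makes phonons unstable. Multiply $v$ by a small constant $\kappa$, keeping $\nu$ fixed. To first order in $\kappa$, the energy of a phonon of momentum $\kk$ acquires the imaginary part $-\kappa(\gamma_\BB+\gamma_\LL)$. The \emph{Beliaev rate} $\gamma_\BB$ accounts for its splitting into two quasiparticles. The \emph{Landau rate} $\gamma_\LL$ accounts for its absorption by a thermal quasiparticle.

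To write down the rates we need the Bogoliubov coefficients
\[
c_p:=\Big(\frac{\sqrt{\omega_p^2+\nu_p^2}+\omega_p}{2\omega_p}\Big)^{1/2},\qquad
s_p:=\operatorname{sgn}(\nu_p)\Big(\frac{\sqrt{\omega_p^2+\nu_p^2}-\omega_p}{2\omega_p}\Big)^{1/2},
\]
and the vertex
\begin{align}\label{j}
j(k;p,q):=\sqrt{\frac{\hat v(0)}{\nu}}\,\Big[&-\nu_k(c_k-s_k)(c_ps_q+s_pc_q)
+\nu_p(c_p-s_p)(c_kc_q+s_ks_q)\notag\\
&+\nu_q(c_q-s_q)(c_kc_p+s_ks_p)\Big].
\end{align}
Let $\rho(u):=(\e^{\beta u}-1)^{-1}$, $\rho_p:=\rho(\omega_p)$ and $q:=|\kk-\pp|$. Then
\begin{align}
\gamma_\BB&=\frac\pi2\int\frac{\dd\pp}{(2\pi)^3}\,j(k;p,q)^2\,(1+\rho_p+\rho_q)\,\delta(\omega_p+\omega_q-\omega_k),\label{gB}\\
\gamma_\LL&=\pi\int\frac{\dd\pp}{(2\pi)^3}\,j(q;k,p)^2\,(\rho_p-\rho_q)\,\delta(\omega_q-\omega_p-\omega_k).\label{gL}
\end{align}
These are the rates of \cite{DP}. There the occupation factors are written as quotients of exponentials, which agree with ours on the supports of the delta functions.

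The asymptotics involve the dimensionless quantities
\[
x:=\frac{k}{\sqrt\nu},\qquad \tau:=\frac1{\beta\nu},\qquad \theta:=\beta\omega_k,
\]
and a single function,
\[
R(\theta):=\int_0^\theta\frac{t^2(\theta-t)^2}{\e^t-1}\,\dd t.
\]
We fix $\nu_0>0$ and allow any $\nu\in\,]0,\nu_0]$. The assumptions (A1)--(A3) on the potential are listed in Subsection \ref{s:ass}. In both theorems, $x_0$ and the implied constants depend only on $v$ and $\nu_0$.

\begin{thm}\label{thmB}
Assume \textup{(A1)} and \textup{(A2)}. There is $x_0>0$ such that for $0<x\le x_0$ and all $\tau>0$,
\begin{equation}\label{B0}
\gamma_\BB=\frac{9\hat v(0)\nu^{3/2}}{32\pi}\,\tau^5\Big(\frac{\theta^5}{60}+R(\theta)\Big)\big(1+O(x^2)\big).
\end{equation}
In particular,
\begin{align}
\gamma_\BB&=\frac{3\hat v(0)\nu^{3/2}}{640\pi}\,x^5\Big(1+O\Big(\frac{\tau^3}{x^3}+x^2\Big)\Big)&&\text{if }\tau\le x,\label{B1}\\
\gamma_\BB&=\frac{3\hat v(0)\nu^{3/2}}{128\pi}\,x^4\tau\Big(1+O\Big(\frac{x}{\tau}+x^2\Big)\Big)&&\text{if }x\le\tau.\label{B2}
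\end{align}
\end{thm}

\begin{thm}\label{thmL}
Assume \textup{(A1)--(A3)}. There is $x_0>0$ such that for $0<x\le x_0$ and $0<\tau\le1$,
\begin{equation}\label{L0}
\gamma_\LL=\frac{9\hat v(0)\nu^{3/2}}{32\pi}\,\tau^5\Big(\frac{4\pi^4\theta}{15}+R(\theta)\Big)\big(1+O(x^2+\tau^2)\big).
\end{equation}
In particular,
\begin{align}
\gamma_\LL&=\frac{3\pi^3\hat v(0)\nu^{3/2}}{40}\,x\tau^4\Big(1+O\Big(\frac{x^3}{\tau^3}+\tau^2\Big)\Big)&&\text{if }x\le\tau,\label{L1}\\
\gamma_\LL&=\frac{9\zeta(3)\hat v(0)\nu^{3/2}}{16\pi}\,x^2\tau^3\Big(1+O\Big(\frac{\tau}{x}+x^2\Big)\Big)&&\text{if }\tau\le x.\label{L2}
\end{align}
\end{thm}

These results are due to Derezi\'nski and Pettinari \cite[Theorems 1.1, 1.2 and Section 3]{DP}. Our statements are slightly stronger. We need $\hat v$ to be $C^2$ near the origin instead of $C^5$, and we do not assume that $\omega$ has finitely many stationary points. The constants are uniform in $\nu$, and \eqref{L1} has $x^3/\tau^3$ in place of $x/\tau$.

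The leading term of \eqref{B1} goes back to Beliaev \cite{Be}, and that of \eqref{L1} to Hohenberg and Martin \cite{HM}; see also \cite{Gi,PS}. Derezi\'nski, Li and Napi\'orkowski \cite{DLN} proved the zero temperature asymptotics for $\hat v$ constant near the origin. Leading order formulas for arbitrary $\theta$ were derived from quantum hydrodynamics by Kurkjian, Castin and Sinatra \cite{KCS}. The real part of the energy shift at zero temperature is the subject of \cite{DP2}. We consider neither the real part nor the high temperature regime discussed at the end of \cite{DP}.

The main obstacle in proving the theorems is that the three terms of \eqref{j} nearly cancel. In \cite{DP} the vertex is Taylor expanded in the energies, and further lemmas show that the remainder vanishes fast enough to compensate for the poles of $\rho$. The Landau integral is then split according to the monotone branches of $\omega$, and the resulting integrals are evaluated with polylogarithms.

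We perform the cancellation exactly. If $\kk=\pp+\qq$ and $\omega_k=\omega_p+\omega_q$, then
\[
j(k;p,q)^2=\frac{\hat v(0)}{8\nu^2}\,\omega_k\omega_p\omega_q\,M^2,
\]
where $M$ is essentially the sum of the cosines of the three angles between $\kk$, $\pp$ and $\qq$ (Lemma \ref{vertex}). Resonant phonons are almost parallel, so $M$ is close to $3$. The product $\omega_k\omega_p\omega_q$ is exact, so every error is a relative error in a positive integrand, and the poles of $\rho$ need no attention. The same formula controls large momenta. No expansion of the vertex, branch decomposition or polylogarithm is needed.

This form of the vertex is suggested by the description of the gas in terms of density and phase \cite{LK,BZ}, which was applied to damping in \cite{Li,CB}. That the microscopic and hydrodynamic amplitudes agree on the energy shell, and only there, is emphasized in \cite{KCS}. We obtain the identity directly from \eqref{j}. From \cite{DLN,DP} we take the radial variables of Subsection \ref{s:rad}, and from \cite{DP} the observation that resonances avoid regions of small group velocity. Everything we use from these papers is proved below.

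In Section \ref{s:fgr} we derive \eqref{gB} and \eqref{gL} from perturbation theory. Section \ref{s:rates} contains the complete proofs of Theorems \ref{thmB} and \ref{thmL}, and does not rely on Section \ref{s:fgr}.

\section{The Golden Rule at positive temperature}\label{s:fgr}

\subsection{Hamiltonian and Liouvillean}

We recall the setting of \cite{DP}. The gas is placed in a periodic box of side $\ell$, and all momenta range over $\frac{2\pi}{\ell}\mathbb Z^3\setminus\{0\}$. The Hamiltonian is $H_0+\sqrt\kappa H_3+\kappa H_4$, where $H_4$ is quartic and
\[
H_0=\sum_\pp\omega_pb_\pp^*b_\pp,\qquad
H_3=\sqrt{\frac{\nu}{\hat v(0)\ell^3}}\sum_{\pp,\qq}\hat v(p)\big(a_{\pp+\qq}^*a_\pp a_\qq+\mathrm{h.c.}\big),
\]
with $a_\pp=c_pb_\pp-s_pb_{-\pp}^*$. To make all vectors below well defined, we keep only the modes with $p\le\Lambda$. We let $\Lambda\to\infty$ before taking any other limit.

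The Liouvilleans $L_n:=[H_n,\,\cdot\,]$ act on Hilbert--Schmidt operators $\Phi$. The thermal state of $H_0$ is represented by the unit vector $\Omega$ proportional to $\e^{-\beta H_0/2}$. The left and right annihilation operators of Araki and Woods \cite{AW} are
\begin{equation}\label{AW}
b_\lf(\pp)\Phi:=\sqrt{1+\rho_p}\;b_\pp\Phi-\sqrt{\rho_p}\;\Phi b_\pp,\qquad
b_\rt(\pp)\Phi:=\big(b_\lf(\pp)\Phi^*\big)^*.
\end{equation}
They satisfy the canonical commutation relations and annihilate $\Omega$. The operator $b_\lf^*(\pp)$ adds energy $\omega_p$ and momentum $\pp$, while $b_\rt^*(\pp)$ adds $-\omega_p$ and $-\pp$. The antiunitary map $\Phi\mapsto\Phi^*$ fixes $\Omega$, exchanges left and right, and reverses the sign of each $L_n$.

If $L_0\Psi=E\Psi$, the regularized energy shift of $\Psi$ at order $\kappa$ is
\[
(\Psi|L_4\Psi)-\big(L_3\Psi\big|(L_0-E-\mathrm i\epsilon)^{-1}L_3\Psi\big).
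\]
Its imaginary part is $-\Gamma(\Psi)$, where
\[
\Gamma(\Psi):=\pi\big(L_3\Psi\big|\delta_\epsilon(L_0-E)L_3\Psi\big),\qquad
\delta_\epsilon(y):=\frac1\pi\,\frac{\epsilon}{y^2+\epsilon^2}.
\]
Fix $\kk\ne0$ and consider boxes whose lattice contains it. Write $a:=\omega_k$, $b_\lf:=b_\lf(\kk)$ and $b_\rt:=b_\rt(\kk)$. The two approaches of \cite{DP} use the vectors $b_\lf^*\Omega$ and $b_\lf^*b_\rt^*\Omega$. In both cases the shift of $\Omega$, which is extensive, is subtracted. The shifts of $\Omega$ and $b_\lf^*b_\rt^*\Omega$ are purely imaginary, because these vectors are fixed by $\Phi\mapsto\Phi^*$.

\subsection{Damping of a quasiparticle}

\begin{prop}\label{fgr}
Assume \textup{(A1)--(A3)}. For sufficiently small $k/\sqrt\nu$ and all $\beta>0$,
\begin{align*}
\lim_{\epsilon\searrow0}\lim_{\ell\to\infty}\big(\Gamma(b_\lf^*\Omega)-\Gamma(\Omega)\big)&=\gamma_\BB+\gamma_\LL,\\
\lim_{\epsilon\searrow0}\lim_{\ell\to\infty}\big(\Gamma(b_\lf^*b_\rt^*\Omega)-\Gamma(\Omega)\big)&=2(\gamma_\BB+\gamma_\LL).
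\end{align*}
\end{prop}

\begin{proof}
\emph{Finite volume.} There is no mode of momentum zero. Hence an expression that is linear in the operators \eqref{AW} and their adjoints, and carries zero momentum, vanishes. In particular $L_3$ is Wick ordered, and $Z:=L_3\Omega$ is a three-particle vector. Introduce the two-particle vectors $X:=[L_3,b_\lf^*]\Omega$ and $Y:=b_\lf Z=[b_\lf,L_3]\Omega$. Then $L_3b_\lf^*\Omega=X+b_\lf^*Z$, and the two terms have different particle numbers. Using $b_\lf b_\lf^*=1+b_\lf^*b_\lf$ we get
\[
\Gamma(b_\lf^*\Omega)-\Gamma(\Omega)=\pi\big(X\big|\delta_\epsilon(L_0-a)X\big)+\pi\big(Y^*\big|\delta_\epsilon(L_0-a)Y^*\big).
\]
Let $J:=[H_3,b_\kk^*]$. By \eqref{AW},
\[
X=\sqrt{1+\rho_k}\,J\Omega-\sqrt{\rho_k}\,\Omega J,\qquad
Y^*=\sqrt{1+\rho_k}\,\Omega J-\sqrt{\rho_k}\,J\Omega.
\]
The KMS relation $\Omega J=\e^{-\beta L_0/2}J\Omega$ now gives
\begin{gather}
\Gamma(b_\lf^*\Omega)-\Gamma(\Omega)=\pi\big(J\Omega\big|w(L_0)\delta_\epsilon(L_0-a)J\Omega\big),\label{spec}\\
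w(E):=\big(\sqrt{1+\rho_k}-\sqrt{\rho_k}\,\e^{-\beta E/2}\big)^2+\big(\sqrt{1+\rho_k}\,\e^{-\beta E/2}-\sqrt{\rho_k}\big)^2.\notag
\end{gather}
Substituting $a_\pp=c_pb_\pp-s_pb^*_{-\pp}$ in $H_3$, we find
\[
J=\ell^{-3/2}\sum_{\pp+\qq=\kk}\Big(\tfrac12j(k;p,q)\,b_\pp^*b_\qq^*+j(q;k,p)\,b_\qq^*b_{-\pp}+\tfrac12\tilde\jmath\;b_{-\pp}b_{-\qq}\Big).
\]
Here $\tilde\jmath$ is the sum of the first term of \eqref{j} over the cyclic permutations of $k,p,q$. Distinct monomials applied to $\Omega$ give orthogonal eigenvectors of $L_0$. Therefore \eqref{spec} equals
\begin{equation}\label{sum}
\frac{\pi}{\ell^3}\sum_{\pp+\qq=\kk}\;\sum_{i=1}^3A_i\,w(E_i)\,\delta_\epsilon(E_i-a),
\end{equation}
where
\begin{align*}
A_1&=\tfrac12j(k;p,q)^2(1+\rho_p)(1+\rho_q),&E_1&=\omega_p+\omega_q,\\
A_2&=j(q;k,p)^2\rho_p(1+\rho_q),&E_2&=\omega_q-\omega_p,\\
A_3&=\tfrac12\tilde\jmath^{\,2}\rho_p\rho_q,&E_3&=-\omega_p-\omega_q.
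\end{align*}

For the second vector, conservation of momentum shows that $b_\lf X$, $b_\lf b_\rt Z$ and $[[L_3,b_\lf^*],b_\rt^*]$ vanish. Thus
\[
L_3b_\lf^*b_\rt^*\Omega=b_\rt^*X-(b_\rt^*X)^*+b_\lf^*b_\rt^*Z.
\]
The last term has five particles and the others have three. The first term has a right particle in the mode $\kk$ and the second has none. So there are no cross terms, and the commutation relations give
\[
\Gamma(b_\lf^*b_\rt^*\Omega)-\Gamma(\Omega)=2\big(\Gamma(b_\lf^*\Omega)-\Gamma(\Omega)\big)+2\pi\big(b_\rt X\big|\delta_\epsilon(L_0-2a)b_\rt X\big).
\]
Only the three terms of $J$ containing $b_\kk$ contribute to $b_\rt X$, so $\|b_\rt X\|^2=O(\ell^{-3})$. It remains to find the limit of \eqref{sum}.

\emph{Limits.} We use Lemmas \ref{disp} and \ref{vertex} below, and let constants depend on $k,\beta,\nu$. We have
\[
c_p,|s_p|\le C(1+p^{-1/2}),\qquad \rho_p\le Cp^{-1}\e^{-p^2/C},\qquad w(E)\le C(1+\e^{-\beta E}).
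\]
Since $\rho_p\e^{\beta\omega_p}=1+\rho_p$ and $p+q\ge k$, it follows that $A_iw(E_i)\le C(1+p^{-2}+q^{-2})$, with an additional Gaussian factor for $i=2$. Moreover $|E_1|$ and $|E_3|$ grow like $p^2$. Hence
\[
\frac{A_iw(E_i)}{1+(E_i-a)^2}\le C\,\frac{1+p^{-2}+q^{-2}}{(1+p)^4},
\]
which is integrable. By dominated convergence, \eqref{sum} tends to the corresponding integral as $\Lambda\to\infty$ and then $\ell\to\infty$. By the same bound, the region $|E_i-a|>a/2$ contributes $O(\epsilon)$. This disposes of $i=3$.

In the region $|E_i-a|\le a/2$ the vertex is bounded. Indeed, the only possible singularities are $p=0$ and, for $i=1$, also $q=0$. Near them the quantity $\Delta$ in \eqref{exact} is $O(\min(p,q))$, so the vertex tends to zero. Now pass to the variables \eqref{radial}. By Lemma \ref{disp}(b) for $i=1$, and (c) for $i=2$, the function $q\mapsto E_i$ is strictly monotone for each relevant $p$, and
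\[
pq\,A_iw(E_i)/|\omega_q'|\le C\e^{-p^2/C}.
\]
The $q$-integral obeys the same bound, uniformly in $\epsilon$, and converges to the value prescribed in Subsection \ref{s:rad}. So we may replace $\delta_\epsilon$ by $\delta$, by dominated convergence in $p$. Finally, $w(a)=1-\e^{-\beta a}$, and
\begin{align*}
w(a)(1+\rho_p)(1+\rho_q)&=1+\rho_p+\rho_q&&\text{if }E_1=a,\\
w(a)\rho_p(1+\rho_q)&=\rho_p-\rho_q&&\text{if }E_2=a.
\end{align*}
This yields \eqref{gB} and \eqref{gL}.
\end{proof}

\section{Asymptotics of the damping rates}\label{s:rates}

\subsection{Assumptions and units}\label{s:ass}

The potential $v\in L^1(\mathbb R^3)$ is real and radial, with $\hat v(0)>0$. Thus $g:=\hat v/\hat v(0)$ is bounded and continuous. Our assumptions are:
\begin{itemize}
\item[(A1)] $\dfrac{y^2}{4\nu_0}+g(y)>0$ for all $y\ge0$;
\item[(A2)] $\hat v$ is $C^2$ near the origin, and $\frac12+\nu_0g''(0)>0$;
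\item[(A3)] $\hat v$ is $C^1$, and $\displaystyle\liminf_{y\to\infty}\Big(\frac{y^2}{2\nu_0}+h(y)\Big)>0$, where $h(y):=g(y)+\frac y2g'(y)$.
\end{itemize}
The hypotheses of \cite{DP} imply (A1) and (A2) in the Beliaev case, and (A1)--(A3) in the Landau case.

From now on we measure momenta in units of $\sqrt\nu$, energies in units of $\nu$, and rates in units of $\hat v(0)\nu^{3/2}$. Then $x=k$, $\tau=1/\beta$, and the prefactor in \eqref{j} becomes $1$. The parameter $\nu$ survives only in $\nu_p=g(\sqrt\nu\,p)$. We denote the phase velocity by
\[
V_p:=\frac{\omega_p}{p}=\sqrt{\tfrac14p^2+g(\sqrt\nu\,p)}.
\]
All constants below are positive and depend only on $g$ and $\nu_0$.

\begin{lemma}\label{disp}
Assume \textup{(A1)} and \textup{(A2)}. There are constants $m,r,k_0,C$ such that:
\begin{itemize}
\item[(a)] $m(1+p)\le V_p\le C(1+p)$ for all $p\ge0$.
\item[(b)] On $[0,r]$ the function $V$ is strictly increasing, and $1\le V_p\le\omega_p'\le1+Cp^2$.
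\item[(c)] Assume also \textup{(A3)}, and let $0<k\le k_0$. If $|q-p|\le k$ and $|\omega_q-\omega_p|\ge\frac12\omega_k$, then $V_s|\omega_s'|\ge m$ for all $s\ge0$ with $|s-p|\le k$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) With $y=\sqrt\nu\,p$ we have $V_p^2\ge y^2/(4\nu_0)+g(y)$, which has a positive infimum by (A1). Moreover, $V_p^2-p^2/4$ is bounded.

(b) Since $g'(0)=0$, we have $(V^2)'_p=p\,\big(\frac12+\nu g''(\eta)\big)$ for some $\eta\in[0,\sqrt{\nu_0}\,p]$. By (A2), for small $p$ the bracket lies between two positive constants. Hence $0<V_p'\le Cp$ on some interval $]0,r]$. Now use $V_0=1$ and $\omega'_p=V_p+pV'_p$.

(c) Differentiating $\omega^2$ gives $V_s\omega_s'=\frac12s^2+h(\sqrt\nu\,s)$. If $\sqrt\nu\,s$ is large, this is bounded below by a positive constant, by (A3) and $\nu\le\nu_0$. If $\sqrt\nu\,s$ is bounded, so is $h(\sqrt\nu\,s)$. Thus $V_s\omega_s'\ge m$ for all $s$ beyond some constant $s_0$. Taking $k_0\le\min(1,r)$, this settles the case $p\ge s_0+1$.

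Let $p\le s_0+1$. The derivative $\omega_s'$ is uniformly continuous in $(s,\nu)\in[0,s_0+2]\times[0,\nu_0]$. For small $k_0$ it therefore varies by at most $\frac14$ over $|s-p|\le k$. Since $\omega_k\ge k$, the mean value theorem gives a point of this interval where $|\omega'|\ge\frac12$. So $|\omega'|\ge\frac14$ on the whole interval, and the claim follows from (a) after decreasing $m$.
\end{proof}

By (a), we can decrease $k_0$ so that $k\le k_0$ and $\omega_p\le2\omega_k$ imply $p\le r/2$. In particular $k_0\le r/2$. We take $x_0:=k_0$.

\subsection{Radial variables}\label{s:rad}

For a function $F$ of $p=|\pp|$ and $q=|\kk-\pp|$,
\begin{equation}\label{radial}
\int F\,\dd\pp=\frac{2\pi}{k}\int_0^\infty\dd p\int_{|p-k|}^{p+k}\dd q\;pq\,F.
\end{equation}
The delta functions in \eqref{gB} and \eqref{gL} are evaluated in the inner integral. We will see that for each $p$ there is at most one resonant $q$, and that $\omega_q'\neq0$ there. The delta function then produces the factor $1/|\omega_q'|$, halved if $q$ is an endpoint. This is the convention of \cite{DP}, and it is what the limit in Proposition \ref{fgr} gives.

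For small momenta, conservation of energy implies the strict triangle inequalities:
\begin{equation}\label{triangle}
k,p,q\in\,]0,r]\ \text{ and }\ \omega_k=\omega_p+\omega_q\quad\Longrightarrow\quad\max(p,q)<k<p+q.
\end{equation}
Indeed, $\omega$ increases on $[0,r]$, so $p,q<k$. Then $kV_k=pV_p+qV_q<(p+q)V_k$.

\subsection{The vertex}

In the next lemma the three momenta have arbitrary size.

\begin{lemma}\label{vertex}
Assume \textup{(A1)} and \textup{(A2)}. Let $\kk=\pp+\qq$ with $k,p,q>0$. Set $S_p:=p/(2V_p)$, $\Delta:=\omega_p+\omega_q-\omega_k$ and
\[
M:=\frac{\cos\angle(\pp,\qq)}{V_k}+\frac{\cos\angle(\kk,\qq)}{V_p}+\frac{\cos\angle(\kk,\pp)}{V_q}-\frac{k^2+p^2+q^2}{8V_kV_pV_q}.
\]
Then
\begin{equation}\label{exact}
4\sqrt{S_kS_pS_q}\;j(k;p,q)=\tfrac12\,kpq\,M+\Delta\,(1-S_pS_q+S_kS_p+S_kS_q).
\end{equation}
If $\Delta=0$, then
\begin{equation}\label{shell}
j(k;p,q)^2=\tfrac18\,\omega_k\omega_p\omega_q\,M^2,\qquad M=3+O(k^2+p^2+q^2).
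\end{equation}
\end{lemma}

\begin{proof}
Put $e_p:=p^2/2$, so that $\omega_pS_p=e_p$ and $\omega_p^2=e_p^2+2e_p\nu_p$. The Bogoliubov coefficients satisfy $c_p^2-s_p^2=1$, $c_p^2+s_p^2=(e_p+\nu_p)/\omega_p$ and $2c_ps_p=\nu_p/\omega_p$. Hence
\[
c_p\mp s_p=S_p^{\pm1/2},\qquad 2\nu_pS_p=\omega_p-e_pS_p,
\]
and
\[
c_ps_q+s_pc_q=\frac{1-S_pS_q}{2\sqrt{S_pS_q}},\qquad c_pc_q+s_ps_q=\frac{1+S_pS_q}{2\sqrt{S_pS_q}}.
\]
By \eqref{j}, the left side of \eqref{exact} is therefore
\[
-(\omega_k-e_kS_k)(1-S_pS_q)+(\omega_p-e_pS_p)(1+S_kS_q)+(\omega_q-e_qS_q)(1+S_kS_p).
\]
Multiply out, and use the definition of $\Delta$ in the form
\begin{align*}
\omega_kS_pS_q&=e_pS_q+e_qS_p-\Delta S_pS_q,\\
\omega_pS_kS_q&=e_kS_q-e_qS_k+\Delta S_kS_q,\\
\omega_qS_kS_p&=e_kS_p-e_pS_k+\Delta S_kS_p.
\end{align*}
This gives the last term of \eqref{exact}, plus
\[
S_k(e_k-e_p-e_q)+S_p(e_k+e_q-e_p)+S_q(e_k+e_p-e_q)-(e_k+e_p+e_q)S_kS_pS_q.
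\]
The first three brackets are $\pp\cdot\qq$, $\kk\cdot\qq$ and $\kk\cdot\pp$, so this expression equals $\frac12kpqM$. We have proved \eqref{exact}. For $\Delta=0$, squaring it gives the first formula in \eqref{shell}.

If one of $k,p,q$ exceeds $r$, the estimate of $M$ follows from $V\ge m$. Otherwise we may assume $q\le p<k\le r$. For some $s\in\,]p,k[$,
\[
(k-p)\,\omega_s'=\omega_k-\omega_p=qV_q.
\]
By Lemma \ref{disp}(b), $p+q-k=O(qk^2)$. Since $p+q+k\le4p$, we obtain
\[
1-\cos\angle(\pp,\qq)=\frac{(p+q-k)(p+q+k)}{2pq}=O(k^2).
\]
The other two angles add up to $\angle(\pp,\qq)$, so all three cosines are $1+O(k^2)$. So are $V_k$, $V_p$ and $V_q$.
\end{proof}

\subsection{The Beliaev rate}

We first record that for all $\theta>0$,
\begin{equation}\label{R}
R(\theta)=\frac{\theta^4}{12}+O(\theta^5),\qquad 0\le2\zeta(3)\theta^2-R(\theta)\le C\theta.
\end{equation}
The first estimate follows from $t/(\e^t-1)=1+O(t)$. The second follows from $0\le\theta^2-(\theta-t)_+^2\le2\theta t$ and $\int_0^\infty t^2(\e^t-1)^{-1}\dd t=2\zeta(3)$. Below, $0<k\le k_0$ and $a:=\omega_k$, so that
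\begin{equation}\label{theta}
\theta=\beta a=\frac x\tau\big(1+O(x^2)\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmB}]
By the choice of $k_0$, the equation $\omega_p+\omega_q=a$ forces $p,q\le r$, and hence $p,q\le k$. For each $p\in\,]0,k[$ it has exactly one solution $q$. By \eqref{triangle}, this solution lies inside $]k-p,k+p[$. Insert \eqref{radial} and \eqref{shell} in \eqref{gB}, and change the variable to $u=\omega_p$. As $p=u/V_p$ and $q=(a-u)/V_q$, we get
\begin{equation}\label{Bexact}
\gamma_\BB=\frac1{64\pi}\int_0^a\frac{V_kM^2}{V_pV_q\,\omega_p'\omega_q'}\;u^2(a-u)^2\big(1+\rho(u)+\rho(a-u)\big)\,\dd u.
\end{equation}
The fraction equals $9+O(k^2)$ by Lemmas \ref{disp}(b) and \ref{vertex}. The rest of the integrand is positive, and its integral is $\beta^{-5}\big(\theta^5/30+2R(\theta)\big)$. This proves \eqref{B0}.

By \eqref{R}, the sum $\theta^5/60+R(\theta)$ equals both $\frac{\theta^5}{60}(1+O(\theta^{-3}))$ and $\frac{\theta^4}{12}(1+O(\theta))$. With \eqref{theta}, this gives \eqref{B1} and \eqref{B2}.
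\end{proof}

\subsection{The Landau rate}

\begin{proof}[Proof of Theorem \ref{thmL}]
Introduce the weight
\[
W(u):=u^2(u+a)^2D(u),\qquad D(u):=\rho(u)-\rho(u+a)=\sum_{n\ge1}(1-\e^{-n\beta a})\,\e^{-n\beta u}.
\]
Shifting the variable in the term with $\rho(u+a)$, we find
\begin{align}\label{W0}
\int_0^\infty W\,\dd u&=\int_0^\infty u^2(u+a)^2\rho(u)\,\dd u-\int_a^\infty u^2(u-a)^2\rho(u)\,\dd u\notag\\
&=4a\int_0^\infty u^3\rho(u)\,\dd u+\int_0^au^2(a-u)^2\rho(u)\,\dd u
=\beta^{-5}\Big(\frac{4\pi^4\theta}{15}+R(\theta)\Big).
\end{align}
The series shows that $D$ is positive and decreasing, and that $W(2u)\le16\,\e^{-\beta u}W(u)$. Consequently
\begin{equation}\label{W2}
\int_0^\infty u^2W(u)\,\dd u=8\int_0^\infty u^2W(2u)\,\dd u\le\frac{C}{\beta^2}\int_0^\infty W\,\dd u.
\end{equation}

Suppose that $\omega_q=\omega_p+a$ for some $q\in[|p-k|,p+k]$. By Lemma \ref{disp}(c), $\omega$ is strictly monotone on this interval. So $q$ is unique, and $V_q|\omega_q'|\ge m$. Apply \eqref{shell} to $j(q;k,p)$. Then \eqref{gL} and \eqref{radial} give
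\begin{equation}\label{Lexact}
\gamma_\LL=\frac1{32\pi}\int_0^\infty\chi_p\,\frac{V_kM^2}{V_pV_q|\omega_q'|}\;W(\omega_p)\,\dd p.
\end{equation}
Here $\chi_p$ is $1$, $\frac12$ or $0$, according as the resonant $q$ is an interior point, is an endpoint, or does not exist.

Let $0<p\le r/2$. Since $V$ increases on $[0,r]$, we have $\omega_p<\omega_p+a<\omega_{p+k}$. So there is a resonant $q\in\,]p,p+k[$, and $\chi_p=1$ by \eqref{triangle}. Change the variable to $u=\omega_p\ge p$. By Lemmas \ref{disp}(b) and \ref{vertex}, this part of \eqref{Lexact} equals
\[
\frac1{32\pi}\int_0^{u_0}\big(9+O(k^2+u^2)\big)W(u)\,\dd u,\qquad u_0:=\omega_{r/2}\ge r/2.
\]
Extending the integral of $9W$ to infinity changes it by at most $C\int_0^\infty u^2W\,\dd u$.

Let $p>r/2$. Then $M^2\le Cp^4$ and $V_p\ge mp$, so the fraction in \eqref{Lexact} is at most $Cp^3$. Also $mp^2\le\omega_p\le Cp^2$, and $D$ is decreasing, so $W(\omega_p)\le CW(mp^2)$. This part of \eqref{Lexact} is thus at most
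\[
C\int_{r/2}^\infty p^3W(mp^2)\,\dd p=\frac{C}{2m^2}\int_{mr^2/4}^\infty uW(u)\,\dd u\le C'\int_0^\infty u^2W\,\dd u.
\]
Adding the two parts and using \eqref{W2}, we obtain
\[
\gamma_\LL=\frac9{32\pi}\big(1+O(k^2+\beta^{-2})\big)\int_0^\infty W\,\dd u.
\]
By \eqref{W0}, this is \eqref{L0}.

By \eqref{R}, the sum $4\pi^4\theta/15+R(\theta)$ equals $\frac{4\pi^4\theta}{15}(1+O(\theta^3))$ for bounded $\theta$. It also equals $2\zeta(3)\theta^2(1+O(\theta^{-1}))$. The error $x^2+\tau^2$ is $O(\tau^2)$ if $x\le\tau$, and $O(x^2)$ if $\tau\le x$. With \eqref{theta}, this gives \eqref{L1} and \eqref{L2}.
\end{proof}

\begin{remark}
In \cite[Section 3]{DP} the formulas valid for all $\theta$ are written with certain integrals $\mathcal I$ and $\mathcal G_n$. The substitutions $u=a(1+t)/2$ in \eqref{Bexact} and $u=t/\beta$ in \eqref{W0} show that
\[
\mathcal I(\theta)=\frac{64}{\theta^4}\Big(\frac{\theta^5}{60}+R(\theta)\Big),\qquad
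\mathcal G_4+2\theta\mathcal G_3+\theta^2\mathcal G_2=2\Big(\frac{4\pi^4\theta}{15}+R(\theta)\Big).
\]
In view of \eqref{theta}, those formulas are \eqref{B0} and \eqref{L0}.
\end{remark}

\end{document}
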